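# Singularity Resolution in Ultraviolet-Complete Hořava Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projectable Hořava gravity in 2+1 dimensions is renormalizable and asymptotically free, so it can be used to ask whether an ultraviolet completion removes black hole singularities. An earlier, partly numerical, study concluded that de Sitter space is the only regular member of its family of stationary, circularly symmetric, non-rotating vacua with de Sitter asymptotics. We analyze the full field equations, keeping both the curvature-squared coupling $\mu$ and the cosmological constant $\Lambda$, and find that the answer depends on the sign of the mass. For every kinetic coupling $\lambda>1$ we prove that all solutions of positive mass are singular, and that at a particular negative mass there is a regular wormhole. For $1<\lambda<5$, a range that contains the ultraviolet fixed point, we prove that infinitely many solutions have a smooth center and are regular everywhere. When $\mu\Lambda$ exceeds a threshold, infinitely many of them are regular black holes.

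## I. INTRODUCTION

A theory of gravity that is valid at all energies is often expected to be free of black hole (BH) singularities. Hořava gravity [1] allows this expectation to be tested. Its projectable version is renormalizable [2], and in 2+1 dimensions it has an asymptotically free ultraviolet (UV) fixed point at $\lambda=15/14$ [3].

Lara, Herrero-Valea, Barausse and Sibiryakov [4] carried out this test for stationary, circularly symmetric vacua without rotation. They solved the infrared (IR) equations with $\Lambda>0$ and found a family of BHs. They then restored the higher-derivative term, set $\Lambda=0$, and considered three ways of removing the singularity. A regular center was excluded numerically and a wormhole analytically. An infinite throat was excluded only in an expansion in $\lambda-1$. They concluded that de Sitter space is the only regular solution.

Other non-singular geometries have been found in the non-projectable theory. They include static wormholes of the IR equations [5], regularized BHs that do not solve the vacuum equations [6], and regular BHs with a fluid core [7]. In the projectable theory in 3+1 dimensions, static planar solutions were classified in Ref. [8] with the help of a monotonic function. We know of no regular vacuum BH in the model of Ref. [4].

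Here we treat that model analytically, with no term neglected. We prove that the BHs of Ref. [4] are singular for every $\lambda>1$, which excludes all three scenarios at once. We also show that de Sitter space is not the only regular solution. There are infinitely many others, all with negative mass. Their curvature is of order $\sqrt{\Lambda/\mu}$, so they cannot be seen if either $\mu$ or $\Lambda$ is dropped. We obtain them by shooting and counting zeros, a strategy familiar from Einstein–Yang–Mills solitons [9,10].

Section II fixes the model, and Sec. III reduces the field equations and states the results. Positive masses are treated in Sec. IV and negative masses in Sec. V. The solutions with a regular center are constructed in Sec. VI, and Sec. VII contains a discussion. The behavior at large radius is derived in the Appendix.

## II. PROJECTABLE HOŘAVA GRAVITY

With the lapse set to one, the action is

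$$
S=\frac1\kappa\int dt\,d^2x\,\sqrt\gamma\,\big(K_{ij}K^{ij}-\lambda K^2-\mu R^2-2\Lambda\big),
$$

where $K_{ij}$ and $R$ are the extrinsic and scalar curvatures of the spatial slices. As in Ref. [4], we do not impose the global Hamiltonian constraint. We assume $\lambda>1$, $\mu>0$ and, except in Sec. IV C, $\Lambda>0$. We write

$$
\epsilon=\lambda-1,\qquad \beta=2\lambda-1=1+2\epsilon,\qquad \alpha=\beta/\epsilon>2 .
$$

## III. CIRCULARLY SYMMETRIC SPACETIMES

### A. Field equations

The metric is

$$
ds^2=-dt^2+\big(dr+F(r)\,dt\big)^2+a(r)^2d\theta^2 ,
$$

where $a=rG$ in the notation of Ref. [4]. Define

$$
w=\frac{a''}{a}=-\frac R2,\qquad \chi=F'+\frac{a'}{a}F=-K,\qquad P=F^2-8\mu w .
$$

The field equations are then

$$
\epsilon\chi'+Fw=0,\qquad P''-\frac{a'}{a}P'=2F^2w,\qquad \frac{a'}{a}P'+\epsilon\chi^2+4\mu w^2=2\Lambda .
$$

These are the combinations $\mathcal E_1$, $\mathcal E_2+\mathcal E_3-2F\mathcal E_1$ and $\mathcal E_3$ of the equations in Ref. [4].

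We measure $r$ and $a$ in units of $(2\mu/\Lambda)^{1/4}$, and $F$ in units of

$$
f=(8\mu\Lambda)^{1/4}.
$$

This sets $4\mu=2\Lambda=1$. The product $\mu\Lambda$ now enters only through the position of the Killing horizons, $f|F|=1$.

Next we introduce the area coordinate $dx=a\,dr$ and the variables

$$
s=a^2,\qquad b=a',\qquad y=aF,\qquad h=y/s .
$$

With a subscript denoting $d/dx$, the equations become

$$
\begin{gathered}
s_x=2b,\qquad b_x=w,\qquad y_x=\chi,\qquad \epsilon\chi_x=-hw,\\
P_x=Z,\qquad Z_x=2h^2w,\qquad 2w=sh^2-P,
\end{gathered}\tag{1}
$$

together with a constraint that they preserve,

$$
bZ+\epsilon\chi^2+w^2=1 .\tag{2}
$$

The system is regular wherever $s>0$. Every solution is understood to be maximally extended, and "inward" means toward smaller $x$. Since $y$ obeys the linear equation $\epsilon y_{xx}=-(w/s)y$, its zeros are simple unless it vanishes identically.

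The symmetries are translations of $x$, time reversal $(y,\chi)\to(-y,-\chi)$, and

$$
(x,s,b,y,\chi,P,Z)\to(cx,\,c^2s,\,cb,\,cy,\,\chi,\,P,\,Z/c),\qquad c\neq0 .\tag{3}
$$

The map (3) rescales $a$ by $|c|$, and for $c<0$ it also reverses the radial direction.

Let $q=sh_x=\chi-2bh$. The eigenvalues of $-K^i{}_j$ are $bh$ and $bh+q$. Differentiation gives

$$
(sq)_x=-\alpha yw,\qquad w_x=h\chi-bh^2-\tfrac12Z,\qquad w_{xx}+\alpha h^2w=\frac{q^2}{s}.\tag{4}
$$

We will also use

$$
M=sZ-2bP,\qquad Y=sZ+2\epsilon y\chi,\qquad D=sw_x-2bw ,
$$

which obey

$$
M_x=4w^2,\qquad Y_x=2(1-w^2),\qquad M=s^2(P/s)_x=2yq-2D .\tag{5}
$$

The first two relations are virial identities, akin to the one used in Ref. [4] to compute the energy.

### B. Mass

We call a solution *asymptotically de Sitter* if the following hold as $r\to\infty$:

- $a'$ tends to a positive constant $G_\infty$, which allows for an angle deficit;
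- $K^i{}_j$ tends to a nonzero multiple of $\delta^i_j$;
- $R\to0$, and $R^2$ is integrable over the end.

We use the symmetries to set $G_\infty=1$ and to make $F$ positive at large $r$.

The Appendix shows that such solutions are labeled by one real number $m$. For each $m$ there is exactly one, up to translations, and it depends continuously on $m$. With $H^2=1/(2\beta)$, it satisfies

$$
\begin{gathered}
b=1+O(x^{-1}),\qquad \chi=2H+O(x^{-1}),\qquad w,\,w_x=O(x^{-2}),\\
h^2=H^2+\frac ms+O(x^{-2}),\qquad Z\to2H^2,\qquad M\to-2m,\qquad yq\to-m ,
\end{gathered}\tag{6}
$$

locally uniformly in $m$. In the original units,

$$
-g_{tt}=1-f^2m-\frac{\Lambda}{\beta}\,a^2+o(1),
$$

so we call $m$ the mass. The solution with $m=0$ is de Sitter space, $s=2x$, $h=H$.

The IR BHs of Ref. [4], with parameter $B$, have $f^2m=2\sqrt\beta\,B^2>0$. The second IR branch, which was set aside there, has $m<0$.

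### C. Results

We call a solution *regular* if its slices are smooth and complete, and $R$ and $K_{ij}K^{ij}$ are bounded. We prove the following for all $\mu,\Lambda>0$ and $\lambda>1$.

**(i)** If $m>0$, the region inside any circle has finite area, and $R^2+K_{ij}K^{ij}$ is unbounded on it.

**(ii)** There is a constant $m_0(\lambda)>0$ such that $R$ is unbounded whenever $m<-m_0$.

**(iii)** There is a mass $m_*\in[-m_0,0)$ for which the solution is a regular wormhole with one throat. In its second end $F\to0$, $K_{ij}\to0$ and $R\to-\sqrt{2\Lambda/\mu}$.

**(iv)** If $\lambda<5$, there are negative masses $m_n\downarrow m_*$ for which the solution, with a suitable $G_\infty$, is regular and analytic on $\mathbb R^2$. The number of zeros of $F$ tends to infinity with $n$.

**(v)** If $\lambda<5$ and $\mu\Lambda$ exceeds a threshold depending only on $\lambda$, the wormhole and all but finitely many of the solutions in (iv) have a BH horizon inside the cosmological horizon.

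## IV. SOLUTIONS OF POSITIVE MASS

### A. A monotonic function

In this subsection $m\ne0$ can have either sign. Let $J$ be the maximal interval extending to $x=+\infty$ on which $y>0$. On $J$ define

$$
k=\frac hH,\qquad \phi=\frac s2\,k^{1-1/\beta}\ \propto\ s^{1/\beta}y^{1-1/\beta}.
$$

Equations (1) give $s_{xx}/s+2\epsilon\,y_{xx}/y=0$, and hence

$$
\phi_x=\frac{k^{-1/\beta}}{2H}\Big(\chi-\frac q\beta\Big),\qquad 
\phi_{xx}=-\frac{2\epsilon}{\beta^2}\Big(\frac{h_x}{h}\Big)^2\phi\le0 .\tag{7}
$$

By (6), $\phi_x\to1$ at infinity and $h_x\neq0$ at large $x$. Therefore $\phi_x>1$ on $J$. Since $\phi$ is positive, $J$ is bounded below. We also obtain

$$
q<\beta\chi\quad\text{on }J .\tag{8}
$$

Now set $\Psi=Y-2\phi$. From (5),

$$
\Psi_x=2(1-\phi_x)-2w^2<0 .
$$

On the other hand, using $Z_x+2\epsilon h\chi_x=0$,

$$
\frac\Psi s=Z+2\epsilon h\chi-k^{1-1/\beta},\qquad 
\Big(\frac\Psi s\Big)_x=2\epsilon h_x\big(\chi-2Hk^{-1/\beta}\big).\tag{9}
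$$

By (6), $\Psi/s$ tends to zero and its derivative is $O(x^{-3})$. Thus $\Psi\to0$, and

$$
Y>\Psi>0\ \text{ on }J,\quad\text{with }\Psi\text{ increasing inward}.\tag{10}
$$

In particular, $Y$ cannot tend to zero at the inner end of $J$.

### B. The singularity

Let $m>0$, so that $k>1$ at large $x$. We first show that $k>1$ everywhere.

Suppose that $k(x_1)=1$ and $k>1$ for $x>x_1$. Insert $\chi=q/\beta+2Hk^{1/\beta}\phi_x$ from (7) into (9), and integrate from $x_1$ to infinity. The term $h_xk^{-1/\beta}$ integrates to zero, because $k=1$ at both ends. Integrating the term with $\phi_x$ by parts, we find

$$
-\frac{\Psi}{s}\bigg|_{x_1}=2\epsilon\int_{x_1}^\infty\bigg[\frac{q^2}{\beta s}-\frac{k^{1+1/\beta}-1}{\beta+1}\,\phi_{xx}\bigg]dx>0 .
$$

This contradicts (10). Hence $h>H$ throughout, and $J=(x_-,\infty)$ is the whole domain of the solution. Since $x_-$ is finite, the interior has finite area.

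Suppose now that $R$ and $K_{ij}$ stay bounded as $\xi=x-x_-\to0$. Then $w$, $\chi$ and $bh$ are bounded, so $b$, $s$ and $y$ have limits. There are two cases.

- If $y(x_-)>0$, then $(\log s)_x=2bh/y$ is bounded, so $s(x_-)>0$. It follows that $h$, $P$ and $Z$ are bounded, and the solution extends past $x_-$. This is a contradiction.
- If $y(x_-)=0$, then $y=O(\xi)$ and $s<y/H\to0$. The inequality $\phi>\xi$ forces $s\ge\mathrm{const}\cdot\xi$ with a positive constant. Then $h$ is bounded, and so is $Z$. This gives $Y\to0$, contradicting (10).

This proves (i). A regular center, a regular wormhole and a throat of bounded curvature are all excluded.

For $\lambda<3/2$ the singularity also lies at finite proper distance. By (5), $M<0$, so $P/s$ decreases to $H^2$ and $P>0$. Since $(2\epsilon y^2+sP)_x=2Y-M>0$, the function $y$ is bounded near $x_-$. Then $\phi>\xi$ gives $s\ge\mathrm{const}\cdot\xi^\beta$, and $\int dx/\sqrt s$ converges for $\beta<2$.

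### C. Vanishing cosmological constant

The numerical analysis of Ref. [4] concerns $\Lambda=0$, with asymptotics

$$
F\simeq F_\infty r^{-\sigma},\qquad a\simeq \hat G\,r^{1+2\sigma},\qquad 0<\sigma<1,
$$

which also hold for $F'$, $a'$ and $a''$. Here $F_\infty\ne0$, $\hat G>0$, and the range of $\sigma$ corresponds to $1<\lambda<5/2$.

In units $4\mu=1$, Eqs. (1) are unchanged, the right side of (2) is zero, and $Y_x=-2w^2$. Eliminating $Z$ with the constraint gives

$$
Y\ge Y(\infty)=\epsilon F_\infty^2\hat G\,\frac{(1+\sigma)(1+3\sigma)}{1+2\sigma}>0 .
$$

As long as $b>0$, the constraint gives $Z\le0$, and hence $2\epsilon y\chi\ge Y(\infty)$. At an outermost zero of $b$ the constraint would require $\chi=0$, so $b$ has no zero. Thus $\epsilon(y^2)_x\ge Y(\infty)$ everywhere, and the domain has a finite inner end $x_-$.

If the curvature were bounded, the inequality for $y\chi$ would give $y(x_-)\neq0$. The first case of Sec. IV B then yields a contradiction. So these BHs are singular as well.

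## V. SOLUTIONS OF NEGATIVE MASS

Throughout this section $m<0$. At large $x$ we then have $q>0$ and $k<1$.

### A. The sign of the curvature

The last of Eqs. (4) describes a driven oscillator, so the sign of $w$ is not obvious. We control it with the energy-like function

$$
U=2swq^2-\alpha y^2w^2-D^2-\tfrac43sw^3 .
$$

Using (4) and $(w/s)_x=D/s^2$, its four terms have the derivatives

$$
\begin{aligned}
(2swq^2)_x&=2Dq^2-4\alpha yw^2q,\\
(\alpha y^2w^2)_x&=2\alpha sh^2wD+\alpha yw^2(2\chi+4bh),\\
(D^2)_x&=2D\,(q^2-\alpha sh^2w-2w^2),\\
(\tfrac43sw^3)_x&=4w^2D+\tfrac{32}3bw^3 .
\end{aligned}
$$

All terms containing $D$ cancel, leaving

$$
U_x=-w^2\Big[2\alpha y(2\chi+q)+\tfrac{32}{3}\,bw\Big].\tag{11}
$$

By (6), $U\to0$ and the bracket is positive at large $x$. Also, $w$ cannot vanish on a half-line, since $q\ne0$. Hence $U>0$ at large $x$. This forces $w>0$ there, because

$$
U=2swq^2-sw^2\big(\alpha F^2+\tfrac43w\big)-D^2 .
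$$

Let $(x_P,\infty)$ be the maximal interval on which $P>0$ and $w>0$. On it $F^2=P+2w>0$, so it lies in $J$ and $x_P$ is finite. By (1) and (4), both $\chi$ and $sq$ increase inward. Thus $\chi>0$, $q>0$ and $k<1$.

The bracket in (11) is then positive. This is clear if $b\ge0$. If $b<0$, we use $2w<sh^2$ to get

$$
\tfrac{32}3|b|w<\tfrac83\,y(q-\chi)<2\alpha yq .
$$

So $U$ increases inward on this interval.

Since $0<s_{xx}<H^2s$ and $0<h<H$, all variables remain bounded as $x\to x_P$. The limit $s\to0$ would give $Y\to0$, which (10) forbids. The solution therefore extends through $x_P$. There $U>0$, which implies $w>0$. Consequently $P(x_P)=0$ and $x_P\in J$.

We need two more facts. First, $Z>0$ on $[x_P,\infty)$. At a zero of $Z$, Eqs. (9) and (10) would give $2\epsilon H\chi>k^{-1/\beta}>1$. Then $\epsilon\chi^2>\beta/(2\epsilon)>1$, contrary to (2).

Second, at $x_P$ we have $2swq^2=y^2q^2$ and $D=yq-sZ/2$. The inequality $U>0$ gives $D^2<y^2q^2$. Together with (8), this yields

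$$
0<Z<4hq<4\beta h\chi\qquad\text{at }x_P .\tag{12}
$$

### B. Continuing inward

Let $I=(x_Z,\infty)$ be the maximal interval on which $Z>0$. At points of $I$ with $x<x_P$ we have $P<0$ and $w\ge-P/2>0$. Thus $w>0$ on all of $I$, and $0<Z<2H^2$.

The constraint gives $\epsilon\chi^2+w^2\le1+2H^2|b|$. Since $b_x=w$, the variables $s,b,y,\chi,P,Z$ stay bounded on bounded subintervals of $I$. We claim that one of three cases occurs:

**(a)** $x_Z=-\infty$;

**(b)** $x_Z$ is finite, $s(x_Z)>0$, and $Z$ changes sign at $x_Z$;

**(c)** $x_Z$ is finite, $s\to0$, and $b$ tends to a positive limit.

In case (b), the change of sign follows from $Z_x=2h^2w$, since $w>0$ and the zeros of $h$ are isolated. It remains to exclude $s\to0$ with $b\to0$. For this we use

$$
E=\epsilon\chi^2+w^2-\tfrac14P^2=\epsilon\chi^2+\tfrac14F^4-\tfrac12PF^2 ,
$$

which obeys

$$
E_x=-\tfrac12h^2(sZ+4bw)=-\tfrac12h^2(M+2bF^2).\tag{13}
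$$

Suppose that $s$ and $b$ both tend to zero as $\xi=x-x_Z\to0$. Then $b>0$ on $I$. Near $x_Z$, the function $E$ is therefore positive and increases inward.

On the other hand, $w$ lies between two positive constants there, so $s$ is comparable to $\xi^2$. Boundedness of $Z$ implies that $h$ is square integrable, and hence that $\chi$ has a limit. Square integrability of $h=y/s$ then requires $y=o(\xi)$ and $\chi\to0$. This gives $F\to0$ and $E\to0$, a contradiction.

Let $\mathcal W$ be the set of negative masses for which (a) holds. For $m\in\mathcal W$, $w$ is bounded away from zero as $x\to-\infty$. So $b$ has exactly one zero, which is a throat. Outside the throat, (2) gives $w\le1$, so $(s-b^2)_x=2b(1-w)\ge0$. Hence $s>b^2$ wherever $b\geq0$.

Each of the following conditions is therefore incompatible with (a):

- $Z<0$ at some point;
- $b>0$ and $s<b^2$ at some point.

Both conditions are open in $m$. The first holds in case (b). The second holds in case (c), and also for $m=0$. We conclude that **$\mathcal W$ is closed and bounded away from zero.**

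### C. Large negative masses

Consider the condition

$$
P<-2\quad\text{at some point of }I ,\tag{14}
$$

which is open in $m$. Inward of such a point we have $w>1$, so $bZ<0$ by (2). Neither $Z$ nor $s$ can then reach zero, and $m\in\mathcal W$.

Moreover, (14) implies that $R$ is unbounded. If $w$ were bounded, we would have $b=O(|x|)$ as $x\to-\infty$. Then (2) would give $Z\ge\mathrm{const}/|x|$. Hence $P\to-\infty$ and $w\to\infty$, a contradiction.

We now show that if (14) fails, $|m|$ is bounded in terms of $\lambda$. A subscript $P$ denotes a value at $x_P$.

*Step 1: $E_P=\epsilon\chi_P^2+w_P^2$ is bounded.* We may assume $E_P\ge2$. Then $B=-b$ is positive at $x_P$, and $B_PZ_P=E_P-1\ge E_P/2$.

Going inward, $B$ increases and $Z$ decreases. As long as $Z>0$ and $B\le2B_P$, Eq. (2) gives $\epsilon\chi^2+w^2\le2E_P$. In this range

$$
|y|\le y_P+\sqrt{2E_P/\epsilon}\;(x_P-x),\qquad s\ge s_P+2B_P(x_P-x).
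$$

By (8), we also have $B_Ph_P=(q_P-\chi_P)/2<\epsilon\chi_P$. Therefore

$$
B_P^2h^2\le c_1E_P,\qquad c_1=\epsilon+\frac1{2\epsilon}.
$$

Now use $dZ/dB=-2h^2$ and $dP/dB=-Z/w$, and put $\delta=1/(8c_1)<1$. For $B\le(1+\delta)B_P$, the first equation gives $B_PZ\ge E_P/4$. So $B$ reaches $(1+\delta)B_P$ within $I$. At that point the second equation gives $P\le-\delta\sqrt{E_P/32}$. Since $P\ge-2$, we obtain $E_P\le128/\delta^2$.

*Step 2: $|m|$ is bounded.* By (9), (10) and (12),

$$
k_P^{-1/\beta}<(4\beta+2\epsilon)H\chi_P .
$$

Step 1 therefore bounds $h_P$ from below by a positive constant, and $y_P=2w_P/h_P$ from above.

Next, $(2\Psi+M)_x=4(1-\phi_x)<0$, and $2\Psi+M\to2|m|$ at infinity. Evaluating at $x_P$ and using (12),

$$
2|m|<(2Y+M)_P=(3sZ+4\epsilon y\chi)_P<(12\beta+4\epsilon)\,y_P\chi_P .
$$

Thus $|m|\le m_0(\lambda)$. Every $m<-m_0$ satisfies (14), which proves (ii).

### D. The wormhole

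The set $\mathcal W$ is nonempty, closed and bounded away from zero. It therefore has a largest element $m_*\in[-m_0,0)$. Condition (14) is open and implies membership in $\mathcal W$, so it fails at $m_*$. Thus the solution with $m=m_*$ exists for all $x$ and has $P\ge-2$.

Let $x\to-\infty$. Then $P$ tends to a limit $P_-\in[-2,0)$, and $Z$ is integrable. Since $Z$ is monotonic, $|x|Z\to0$.

From (2), $w\le1+|b|Z$, so Grönwall's inequality gives $b=O(|x|)$. Hence $bZ\to0$, and $\chi$, $w$ and $F$ are bounded. As $w$ is also bounded away from zero, $|b|$ is comparable to $|x|$ and $s$ to $x^2$.

The function $E=1-bZ-P^2/4$ has a limit. Equation (13) reads

$$
E_x=-\tfrac12F^2Z+\frac{2|b|w}{s}F^2 ,
$$

and its first term is integrable. It follows that $\int F^2\,dx/|x|$ converges. Since $(F^2)_x=2h\chi-2bh^2=O(1/|x|)$, this implies $F\to0$.

Then $w\to-P_-/2$, and $\chi$ has a limit by (2). That limit is zero, because $y=F\sqrt s=o(|x|)$. Using (2) once more, we find

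$$
P\to-2,\qquad w\to1,\qquad s\sim x^2,\qquad F,\ \chi,\ bh,\ E\to0 .\tag{15}
$$

The integral $\int dx/\sqrt s$ diverges, so this end is complete. It approaches a static hyperbolic geometry, with $R=-\sqrt{2\Lambda/\mu}$ in the original units. This proves (iii).

## VI. SOLUTIONS WITH A REGULAR CENTER

From now on $\lambda<5$. For the wormhole, $y$ obeys $y_{xx}+Vy=0$ with $V=w/(\epsilon s)$. By (15), $x^2V\to1/\epsilon>1/4$. Sturm comparison with the Euler equation shows that $y$ has infinitely many zeros.

We will show that for $m$ slightly above $m_*$ the hyperbolic end closes up. The oscillation of $y$ then selects the masses for which it closes smoothly.

### A. Masses slightly above $m_*$

For the wormhole, $M\to-\infty$ as $x\to-\infty$. Fix $x_1$ at which $b<0$, $M<0$ and $P<-1$. For $m$ slightly above $m_*$, the point $x_1$ lies in $I$ and the same inequalities hold.

Such an $m$ is not in $\mathcal W$, so $P\ge-2$ on $I$. Since $b<0$ inward of $x_1$, case (b) occurs. Beyond $x_Z$, and as long as $P<0$, we have $w>0$, $b<0$ and $Z<0$. In this region $s$ increases inward and $\epsilon\chi^2+w^2<1$, so the solution continues.

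The convex function $P$ therefore returns to $-1$ at a point $x_c(m)<x_Z$. The crossing is transversal, so $x_c$ is continuous in $m$. By continuous dependence on $m$,

$$
L=x_1-x_c\to\infty\qquad\text{as }m\downarrow m_* .
$$

On $[x_c,x_1]$ we have $-2\le P\le-1$, $b<0$ and, by (5), $M<0$. Equation (13) shows that $E$ decreases inward there, and its definition gives $E\ge\epsilon\chi^2+F^2/2$. Thus $\tfrac12\le w\le C$ on this interval, with $C$ independent of $m$.

For any fixed $X<x_1$ and $m$ close enough to $m_*$, we have $E(x_c)\le E(X)$. The right side tends to its wormhole value, which by (15) can be made arbitrarily small. Hence $\chi$ and $F$ tend to zero at $x_c$.

Now apply (3) with $c=-1/L$, and use the coordinate $\tau=(x_1-x)/L$. In the new variables $s(0)$ and $b(0)$ are positive and tend to zero. So on $0\le\tau\le1$,

$$
\tfrac12\tau^2\le s\le C\tau^2+o(1),\qquad \tfrac12\tau\le b\le C\tau+o(1).
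$$

By (2), the data at $\tau=1$ remain in a compact set with $s>0$.

Any limit point of these data generates a solution with $y\equiv0$. For such a solution $Z$ is constant and $s$ is a cubic polynomial. By continuous dependence, it obeys $\tau^2/2\le s\le C\tau^2$ on $(0,1]$. Hence $s(0)=b(0)=0$. The constraint gives $w(0)=1$, and $P(1)=-1$ gives $Z=1$. The limit is therefore unique:

$$
s=\tau^2-\frac{\tau^3}{6},\qquad b=\tau-\frac{\tau^2}4,\qquad P=\tau-2,\qquad Z=1,\qquad y=0 .\tag{16}
$$

This static surface has a cusp at $\tau=0$ and closes at $\tau=6$, where $b=-3$ and $P=4$. It is an extremal metric with a cusp, of the type studied in Ref. [11].

A further rescaling (3), with $c\to1$, makes $Z$ exactly one at the point where $P=-1$. Each mass then defines a point of the section

$$
\Sigma=\{P=-1,\ Z=1\}.
$$

We use $(y,\chi,s)$ as coordinates on $\Sigma$, with $b$ fixed by (2). We have obtained a continuous curve $\mathcal C(m)$ in $\Sigma$ that tends to $(0,0,5/6)$ as $m\downarrow m_*$.

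This curve winds infinitely often around the axis $y=\chi=0$. To see this, follow the polar angle of the nonzero vector $(y,\chi)$ along the solution, from $x=+\infty$ to $x_c$. The final angle is continuous in $m$, and the vector always crosses the line $y=0$ in the same sense. Any given number of zeros of the wormhole persists in $(x_c,\infty)$ for $m$ close to $m_*$. So the angle diverges as $m\downarrow m_*$. The rescalings, which multiply $y$ by a negative factor, do not affect this conclusion.

### B. Expansion around the center

Put a center at $\tau=6$, with data

$$
s=y=0,\qquad Z=1,\qquad \chi=\chi_0,\qquad P=P_0,\qquad b=1-\epsilon\chi_0^2-\tfrac14P_0^2 ,
$$

where $(\chi_0,P_0)$ is near $(0,4)$. With $\xi=\tau-6$, the only singular expression in (1) can be written as

$$
h=\frac ys=\frac{\int_0^1\chi(6+u\xi)\,du}{2\int_0^1b(6+u\xi)\,du}.
$$

The denominator is close to $-6$. The integrated equations for $(b,\chi,P,Z)$ therefore define a contraction on holomorphic functions close to these data, in a small disk around $\xi=0$. Its fixed point is analytic in $\xi$, $\chi_0$ and $P_0$.

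Use (3) to set $b=1$ at the center, and measure $x$ and $r$ from there. Then $r=\int dx/\sqrt s$ equals $\sqrt{2x}$ times an analytic function of $x$ with value one at the origin. So $x$ is analytic in $r^2$. It follows that $a$ and $F=ah$ are odd analytic functions of $r$, with $a'(0)=1$. The metric and the shift are thus analytic in Cartesian coordinates, with no conical defect.

### C. Matching

The solutions of Sec. VI B are close to (16). Follow them toward smaller $\tau$ until $P=-1$, and rescale so that $Z=1$. This defines a smooth map $\Phi(\chi_0,P_0)\in\Sigma$.

For $\chi_0=0$ we have $y\equiv0$, and direct integration gives

$$
\Phi(0,P_0)=\Big(0,\ 0,\ \tfrac16(1+P_0^3)-2(1+P_0)\Big).
$$

At $(0,4)$ we therefore have $\partial\Phi/\partial P_0=(0,0,6)$.

The first two components of $\partial\Phi/\partial\chi_0$ are $(\eta,\eta_\tau)$ at $\tau=1$. Here $\eta$ solves $\epsilon\eta_{\tau\tau}=-(w/s)\eta$ on the background (16), with $\eta=0$ and $\eta_\tau=1$ at the center. Since $\eta\not\equiv0$, this vector is nonzero.

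Choose linear coordinates $(y_1,y_2)$ in the $(y,\chi)$ plane in which this vector is $(1,0)$. By the inverse function theorem, the image of $\Phi$ near $(0,0,5/6)$ is a graph

$$
y_2=g(y_1,s),\qquad g(0,s)=0 .
$$

Consider the continuous function $y_2-g(y_1,s)$ along the curve $\mathcal C(m)$. It equals $y_2$ whenever $y_1=0$. Because the curve winds infinitely often, this function takes both signs arbitrarily close to $m_*$. It therefore vanishes at a sequence of masses $m_n\downarrow m_*$.

For these masses the exterior solution coincides with a solution that has a regular center. The resulting slices are complete planes. Their curvature is bounded, by smoothness and by (6). Removing the conical defect at the center fixes $G_\infty$. The number of zeros of $F$ diverges, as shown in Sec. VI A. This proves (iv).

The spacetime curvature of these solutions and of the wormhole is bounded too. By the Gauss, Codazzi and Ricci equations, its components in the preferred frame are polynomials in $bh$, $q$, $w$, $Fw$ and $F^2w$.

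### D. Horizons

For the wormhole, $F$ is negative between its two outermost zeros. Let $F_1>0$ be the maximum of $|F|$ on that interval. It depends only on $\lambda$. Suppose that

$$
8\mu\Lambda\,F_1^4>1 .\tag{17}
$$

Choose the time orientation in which the de Sitter exterior expands. The physical shift is then $N^r=-fF$.

By (17), $N^r>1$ somewhere between the two outermost zeros. By continuity, the same holds for the solutions with masses $m_n$ and $n$ large. Future-directed causal curves satisfy $dr/dt\le1-N^r$ in the original units, so they cannot cross this region outward.

The outermost circle with $N^r=1$ is thus a BH horizon in the sense of Ref. [4]: it is a Killing horizon that traps low-energy light rays. It lies inside the cosmological horizon, where $N^r=-1$. This proves (v).

## VII. DISCUSSION

Whether the higher-derivative term resolves the singularity depends on the mass. It never does so for $m>0$, which turns the numerical finding of Ref. [4] into a proof valid for all $\lambda>1$ and with $\Lambda$ retained. For $m<0$ it does so at infinitely many values when $\lambda<5$, in particular at $\lambda=15/14$. The statement that de Sitter space is the only regular solution must therefore be withdrawn on the negative-mass branch, for any $\mu\Lambda>0$.

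For large $n$, the new solutions consist of a de Sitter exterior, a throat, a long hyperbolic region and a smooth cap. They resemble the "bag of gold" geometries of Einstein–Yang–Mills theory with a cosmological constant [12], but they contain no matter and their interior is regular. In the bag $\mu R^2$ is comparable to $\Lambda$, however small $\mu\Lambda$ may be. This is why an analysis that neglects $\Lambda$ at short distances misses them.

Our results have limits. The BH horizons are established only under condition (17), and we have not evaluated $F_1$. For any one of our regular solutions, only the cosmological horizon remains once $\mu\Lambda$ is small enough. In the regime $\mu\Lambda\ll1$ assumed in Ref. [4], we therefore obtain regular solitons and a wormhole, but no regular BH. Statements (i) and (ii) confine every regular solution to

$$
-m_0\sqrt{8\mu\Lambda}\le f^2m\le0 ,
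$$

but we have not classified all masses in this window. Stability, rotation and formation by collapse also remain open.

## APPENDIX: ANALYSIS AT LARGE RADIUS

**Falloff.** Consider an asymptotically de Sitter solution, normalized as in Sec. III B. Then $b\to1$, $s\sim2x$, $w\to0$ and $q\to0$, and $h$ has a positive limit $H$. By (2), $Z$ has a limit, and by (4) so does $w_x$. The latter must vanish. This gives $Z\to2H^2$, and then (2) gives $2\beta H^2=1$.

Since $\int w^2dx$ converges, $M$ has a limit, which we call $-2m$. The last relation in (5) then implies

$$
|q|\le C\,(|w_x|+1/x).
$$

Multiply the oscillator equation in (4) by $w$ and integrate by parts. The term $|w|q^2/s$ is at most $C(w_x^2+x^{-2})/x$, so it can be absorbed at large $x$. Hence $\int w_x^2\,dx$ converges.

The function $e=w_x^2+\alpha h^2w^2$ is therefore integrable and tends to zero. It obeys

$$
e_x=\frac{2q}{s}\big(qw_x+\alpha hw^2\big),\qquad\text{so}\qquad \big|(\sqrt e)_x\big|\le\frac Cx\big(e+x^{-2}\big).
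$$

Integrating from infinity gives $\sqrt e=O(x^{-1})$. Inserting this and integrating again gives $\sqrt e=O(x^{-2})$.

Put $\Pi=P/s=h^2-2w/s$. The relations $b_x=w$, $M_x=4w^2$ and $\Pi_x=M/s^2$ now give (6). They also show that

$$
\mathbf V=\Big(\zeta,\ \Pi-H^2-\frac ms,\ M+2m\Big)=O(s^{-2}),\qquad \zeta=w_x+i\sqrt{\alpha\Pi}\,w .
$$

**Existence and uniqueness.** Take $s$ as the independent variable and $(\zeta,\Pi,M)$ as the unknowns. The other quantities are given by

$$
h^2=\Pi+\frac{2w}s,\qquad hq=w_x+\frac{M-4bw}{2s},\qquad \chi=2bh+q,\qquad Z=2b\Pi+\frac Ms .
$$

At $\zeta=0$, $\Pi=H^2$ and $1/s=0$, the constraint (2) reduces to $b^2=1$. It therefore determines $b$ near $1$ as a smooth function of $(\zeta,\Pi,M,1/s)$. The field equations become

$$
2b\frac{d\zeta}{ds}=i\sqrt{\alpha\Pi}\,\zeta+\frac{q^2-2\alpha w^2}{s}+i\sqrt{\frac\alpha\Pi}\,\frac{Mw}{2s^2},\qquad
2b\frac{d\Pi}{ds}=\frac M{s^2},\qquad 2b\frac{dM}{ds}=4w^2 .
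$$

Let $\Omega(s)$ be the real function $\sqrt{\alpha\Pi}/(2b)$ evaluated at $\mathbf V=0$, and put $A=\mathrm{diag}(i\Omega,0,0)$. Since $q$ and $b-1$ are $O(s^{-1}+|\mathbf V|)$, the system has the form

$$
\frac{d\mathbf V}{ds}=A\mathbf V+\mathbf N(s,\mathbf V),\qquad \mathbf N(s,0)=O(s^{-3}),\qquad \partial_{\mathbf V}\mathbf N=O(s^{-2}+|\mathbf V|).
$$

Its $O(s^{-2})$ solutions are the fixed points of

$$
\mathbf V(s)\mapsto-\int_s^\infty\exp\Big(-\!\int_s^{s'}\!A\Big)\,\mathbf N\big(s',\mathbf V(s')\big)\,ds' .
$$

The exponential is unitary. Consider the ball $\sup_{s\ge s_0}s^2|\mathbf V|\le\rho$. For $\rho$ large and then $s_0$ large, the map preserves this ball and has Lipschitz constant $O(\rho/s_0)<1$. This gives existence. It also gives uniqueness, because $\rho$ can be taken arbitrarily large.

The constants $\rho$ and $s_0$ can be chosen uniformly for bounded $m$. If $m_j\to m$, any limit point of the data $\mathbf V(s_0)$ generates a solution of mass $m$ that obeys the same bound. By uniqueness, the data converge. Fixing the origin of $x$ at $s=s_0$, we conclude that the solution depends continuously on $m$ on every compact subinterval of its domain.
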